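# Perfect sampling of GI/GI/c queues with infinite variance: the sharp moment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known perfect samplers for the GI/GI/c queue have finite expected running time when the service time $V$ has $2+\epsilon$ moments. We show that $EV^{1+1/s}<\infty$ suffices for the stationary waiting time and queue length, where $s=c-\lfloor\rho\rfloor$ and $\rho$ is the offered load. For the entire state, $EV^2<\infty$ suffices, and with Poisson arrivals $EV^{1+1/s}<\infty$ does. Interarrival times need only a finite mean. Our exact hypothesis is an integral condition on the tail of $V$. A lower bound, not restricted to coupling algorithms, shows that it is sharp for general arrivals.

## 1. Results

Consider a first-come-first-served queue with $c$ servers, iid interarrival times $A\sim G$ and independent iid service times $V\sim F$. Both are positive with finite means, and $\rho=EV/EA<c$. Let $W=(W^1\le\dots\le W^c)$ be the stationary Kiefer–Wolfowitz workload vector seen by an arrival, and let $N$ be the number of customers that arrival finds. The waiting time is $W^1$.

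We use the real-number cost model of Blanchet and Wallwater [5]. Elementary operations (arithmetic, comparison, rounding, exp, log) and uniform random numbers have unit cost. So does a *call* to $F$ or $G$, which either evaluates the distribution function or draws a sample conditioned on an interval. A program may contain finitely many constants depending on $F,G,c$.

### Previous results

Exact sampling in finite expected time was known under the following hypotheses.

- Blanchet, Dong and Pei [3] assume $EA^{2+\epsilon}+EV^{2+\epsilon}<\infty$.
- Blanchet, Pei and Sigman [4] need only $EV^{2+\epsilon}<\infty$ when $P(A>V)>0$. Their sandwiching algorithm, which drops $P(A>V)>0$, is analysed under the hypothesis of [3].
- Connor and Kendall [7] assume Poisson arrivals and $EV^2<\infty$.

I know of no multi-server result allowing $EV^2=\infty$. In that case, the number of arrivals since the oldest customer present has infinite mean (see the proof of Lemma 7). An algorithm with finite expected cost must therefore avoid simulating most of them.

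### New results

Put $\psi(t)=E(V-t)^+$. For an integer $s\ge1$, consider the condition
$$\int_0^\infty\psi(t)^s\,dt<\infty.\tag{M$_s$}$$
Condition (M$_1$) is $EV^2<\infty$. By Minkowski's inequality, $EV^{1+1/s}<\infty$ implies (M$_s$).

**Theorem 1.** *Let $m$ be an integer with $\rho<m\le c$, put $s=c-m+1$, and assume* (M$_s$). *Then $(N,W^1,\dots,W^m)$ can be sampled exactly with finite expected cost. The same program does this for every finite-mean interarrival law in a total-variation neighbourhood of $G$. Moreover:*

*(a) If $m=c$, or if the arrivals are Poisson, the entire state can be sampled exactly with finite expected cost. This includes the arrival, service and departure times of all customers present.*

*(b) In general, the remaining coordinates of the same sample $W$ can be found to relative error $\eta\in(0,1]$ at expected cost $O(1/\eta)$.*

*(c) Given one sample from the equilibrium law of $G$, as in [3], the exact-sampling statements also hold for the time-stationary queue.*

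For example, take $c=100$, $\rho=90.5$ and $P(V>t)\sim t^{-\alpha}$. The previous results require $\alpha>2$. Theorem 1 samples the waiting time and queue length for every $\alpha>1.1$.

**Theorem 2.** *Let $1\le i\le c$ and $0<\rho<c$, where $\rho$ is not an integer or $i>\rho$. Put $m=\max(i,\lfloor\rho\rfloor+1)$ and $s=c-m+1$. Let $F$ be any finite-mean law on the positive integers that violates* (M$_s$).

*Then there is a bounded $G$ with load $\rho$ and the following property. Every program that samples $W^i$ exactly for all bounded interarrival laws in some total-variation neighbourhood of $G$ has infinite expected cost at $(F,G)$.*

Taking $i=c$ shows that $EV^2<\infty$ is the sharp condition for the entire state with general arrivals. Theorem 1 and Lemma 7 also give the following.

**Corollary.** *If $\rho$ is not an integer, every coordinate of $W$ that has finite mean can be sampled exactly with finite expected cost.*

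The lower bound is a worst-case statement in $G$, as part (a) shows it must be. It does not cover integer $\rho$ with $i\le\rho$. We do not optimise the dependence of the cost on $c$ or $c-\rho$.

### Method and credit

Up to $s-1$ very long jobs can be tolerated, because the other $m$ servers form a stable queue. We compute a customer's delay from a recent window of input and the departure times of at most $s-1$ older jobs. Their delays are computed recursively. The long stretches between windows are represented by histograms, which are refined only as needed.

The role of spare servers, and conditions of the type (M$_s$) for finite mean workloads, come from Scheller-Wolf and Vesilo [11] and Foss and Korshunov [10]. We also use the ideas of renovating events [6], clans of ancestors [9], dyadic sampling of rare events in the remote past [5], and lazily split tables of counts [2].

## 2. Preliminaries

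Number the customers **backwards** in time. Customer $n\ge0$ arrives at time $-S_n$, where $S_n=A_1+\dots+A_n$, and has service time $V_n$. The workload vectors satisfy
$$W_{n-1}=\operatorname{sort}\big(W_n+(V_n,0,\dots,0)-A_n\mathbf 1\big)^+.$$
This recursion is nondecreasing in $W_n$ and $V_n$, and nonincreasing in $A_n$.

Call the queue that customer $M$ finds empty the *$M$-system*. As $M\to\infty$, its workload vectors increase to the stationary ones, and their laws converge in total variation [1, Ch. XII]. The stationary $W_n$ is a function of $(A_j,V_j)_{j>n}$.

Let $D_n=W_n^1$. For $n>x$, the departure time of $n$, measured from the arrival of $x$, is
$$e(x,n)=D_n+V_n-(S_n-S_x).$$
Customer $x$ finds $N_x=\#\{n>x:e(x,n)>0\}$ customers, and
$$W_x\text{ consists of the $c$ largest of the numbers }e(x,n)^+,\ n>x.\tag{1}$$
For the $M$-system, padded with zeros, (1) follows by induction. It passes to the increasing limit.

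We use the standard renewal bound
$$\sum_{l\ge0}P(S_l\in[t,t+z])\le C(1+z)\qquad(t\in\mathbb R,\ z\ge0).\tag{2}$$
Throughout, $C$ denotes a constant that does not depend on customer indices or scales. Sections 2–5 assume the hypotheses of Theorem 1.

**Lemma 1.** *An $m$-server queue starts with all workloads at most $w$. It receives a group of customers with total work $Y$, largest service time $v$, and total interarrival time $T$. At the next arrival, all workloads are at most $\max(w+Y/m+v-T,\ Y)$.*

*Proof.* By monotonicity, assume all initial workloads equal $w$. If some customer does not wait, all the initial work has been completed by then, so at most $Y$ remains at the end. Otherwise no server idles before the last service starts, at time $\sigma$ say. Then $m\sigma\le mw+Y$, and all work is finished by time $w+Y/m+v$. ∎

### Types and constants

Put $\gamma=1/(2s)$. Since $\psi$ is nonincreasing, (M$_s$) gives $\psi(t)\le Ct^{-1/s}$. Hence $EV^{1+\gamma}<\infty$.

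For a power of two $J$, define the *types*
$$\underline A=\min\Big(J,\frac{\lceil JA\rceil-1}{J}\Big),\qquad
\bar V=\begin{cases}\lceil JV\rceil/J,&V\le J,\\ 2^{\lceil\log_2V\rceil},&V>J.\end{cases}$$
Then $\underline A\le A$ and $V\le\bar V\le2V+1$. By dominated convergence, we can fix $J$ with $E\bar V<mE\underline A$. Choose $0<a<E\underline A$, $b>E\bar V$ and $\delta>0$ so that, with $b_0=b-E\bar V$,
$$\varepsilon:=a-b/m-\delta>0,\qquad \delta\le\gamma b_0/4.$$
Set
$$H=\lceil2b/\varepsilon\rceil+2,\qquad\kappa=2H/\delta,\qquad q_k=E[\bar V;\bar V>\delta2^k].$$
We have $q_k\le4\psi((\delta2^k-2)/4)$, so (M$_s$) implies
$$\sum_k2^kq_k^s<\infty.\tag{3}$$

A *$k$-tile* is a set of customers $(j2^k,(j+1)2^k]$, with $j\ge0$ an integer. A customer is *big* in a $k$-tile if its $\bar V$ exceeds $\delta2^k$. The tile is *regular* if
$$\sum\underline A_n\ge a2^k\qquad\text{and}\qquad\sum_{n\text{ not big}}\bar V_n\le b2^k.$$

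Fix $\beta\in(1/(1+\gamma),1)$ and put $t_k=2^{\lfloor\beta k\rfloor}$. A $k$-tile is called:

- *heavy* if it contains a customer with $\bar V_n>t_k$;
- *deviant* if it is irregular but not heavy;
- *quiet* otherwise.

**Lemma 2.** *Let $\alpha=\beta(1+\gamma)-1>0$. For every $k$-tile and every customer $n$,*
$$P(\text{irregular}\mid A_n,V_n)\le C4^{-k},\qquad P(\text{heavy})\le C2^{-\alpha k},$$
$$P(\text{deviant})\le\bar d_k:=C\exp(-2^{(1-\beta)k}/C).$$

*Proof.* Write $\ell=2^k$. By Chernoff's bound, $P(\sum\underline A_j<a\ell)\le Ce^{-\ell/C}$, even if one term is omitted.

For independent $X_j\in[0,B]$ with $\sum EX_j^2\le\sigma^2$, Bennett's inequality gives
$$P\Big(\sum(X_j-EX_j)\ge t\Big)\le\big(\mathrm e\,\sigma^2/(tB)\big)^{t/B}.$$
Take $X_j=\bar V_j1\{\bar V_j\le B\}$, $\sigma^2=\ell B^{1-\gamma}E\bar V^{1+\gamma}$ and $t=b_0\ell/2$. The bound becomes $(CB^{-\gamma})^{b_0\ell/(2B)}$.

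For $B=\delta\ell$ this is $O(\ell^{-2})$. Customer $n$ contributes at most $\delta\ell\le b_0\ell/2$, so the first claim follows. Taking $B=t_k$ gives the third claim. The second follows from Markov's inequality and a union bound. ∎

Fix $k_0\ge1$ so large that $\kappa q_{k_0}\le1/2$ and, for all $k\ge k_0$, we have $J\le t_k\le\delta2^k$ and $P(\text{quiet})\ge1/2$. We only use tiles of scale $k\ge k_0$. Quiet tiles are then regular and contain no big customers.

## 3. Windows and parents

For a customer $x\ge0$, define
$$y_k(x)=2^k(\lfloor x/2^k\rfloor+H),\qquad B_k(x)=(y_k(x),y_{k+1}(x)].$$
The *block* $B_k(x)$ is a union of $H$ or $H-1$ consecutive $k$-tiles. We have $x<y_k(x)\le x+H2^k$, and
$$B_k(x)=B_k(0)\quad\text{when }2^k>x.\tag{4}$$
Every big customer $n$ of $B_k(x)$ satisfies
$$\bar V_n>\delta2^k,\qquad n-x\le\kappa\bar V_n.\tag{5}$$
The expected number of $n>x$ satisfying (5) is at most $\kappa q_k$. In particular, this bounds the expected number of big customers in all blocks of scale at least $k$.

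The *test queue* of $B_k(x)$ has $m$ servers. It starts at the arrival of $y_{k+1}(x)$ with all workloads equal to $2b2^k$, and it is fed the types $(\underline A_n,\bar V_n)$ of the block. Call the block *renovating* if, at some arrival $p\in[y_k(x),y_{k+1}(x))$, the test queue has finished its initial work and every earlier customer who had to wait. This can be checked in time $O(2^k)$.

**Lemma 3.** $\theta_k:=\sup_xP(B_k(x)\text{ is not renovating})\to0$ *as* $k\to\infty$.

*Proof.* In this proof only, index the input forwards. Split it into groups of $\ell$ customers. In the notation of Lemma 1, put $X_j=Y_j/m+v_j-T_j$ for group $j$. Since $Ev_j=o(\ell)$, we can fix $\ell$ with $EX_j<-\varepsilon\ell$.

Extend the input to a two-sided iid sequence and put $w=2b2^k$. By Lemma 1, the workloads after $j$ groups are at most
$$\max(w+X_1+\dots+X_j,\ R_j),\qquad R_j=\sup_{i\le j}(Y_i+X_{i+1}+\dots+X_j).$$
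The sequence $R_j$ is stationary, and it is finite by the strong law. With probability tending to one, the first entry of the maximum is nonpositive for all $j\ge w/(\varepsilon\ell)$.

Choose $z$ with $P(R_0\le z)>0$, and put $a_0=E\underline A$ and $v_0=E\bar V$. Consider the deterministic queue with input $(a_0,v_0)$, started from $z\mathbf 1$. It uses its servers cyclically, so its delays satisfy $d_{i+m}=(d_i+v_0-ma_0)^+$. These eventually vanish. Hence, for some $L$, its initial work and all delayed customers are finished after $L$ interarrival times.

By monotonicity, the test queue therefore renovates if its workloads are at most $z$ and its next $L$ customers all have $\underline A\ge a_0$ and $\bar V\le v_0$.

The events "$R_j\le z$, and such a run follows group $j$" form a stationary ergodic sequence and have positive probability. With probability tending to one, one of them occurs with
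$$w/\varepsilon\le j\ell\le w/\varepsilon+2^k-L.$$
The block has at least $(H-1)2^k\ge w/\varepsilon+2^k$ customers, so it contains this run. ∎

Let $g_k(x)$ be the number of big customers in $B_k(x)$ if all its tiles are regular, and let $g_k(x)=s$ otherwise. Define
$$r_0(x)=\min\Big\{r\ge k_0:\sum_{k>r}g_k(x)\le s-1\Big\},$$
$$r(x)=\min\{r\ge r_0(x):B_r(x)\text{ is renovating}\}.$$
The first is almost surely finite by Lemma 2, (5) and Borel–Cantelli. The second is then finite by Lemma 3.

The *window* of $x$ is $(x,y_{r(x)+1}(x)]$. The *parents* of $x$ are the big customers in the blocks $B_k(x)$ with $k>r(x)$. They form a set $\mathcal P(x)$ of size at most $s-1=c-m$. Put
$$Z_r(x)=\sum_{x<n\le y_{r+1}(x)}(1+A_n+V_n),\qquad Z(x)=Z_{r(x)}(x).$$

**Lemma 4 (reconstruction).**

*(i) Feed the window of $x$ into a $c$-server queue that initially holds only the parents, each occupying a server until its true departure time. At the arrival of $x$, this queue holds the same customers as the stationary queue, with the same departure times.*

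*(ii) To compute $(N_x,W_x^1,\dots,W_x^m)$ in this way, only the sign of $e(x,n)$ is needed for parents with $|e(x,n)|>Z(x)$.*

*(iii) Every parent $n$ satisfies $D_n\le(3b/\delta)\bar V_n$.*

*Proof.* Write $r=r(x)$, $\mathcal P=\mathcal P(x)$, $y_k=y_k(x)$ and $y=y_{r+1}$. Take $M=y_j$ with $j$ large. The *reduced queue* has $m$ servers, starts empty at $M$, and has input $(\underline A_n,\bar V_n1\{n\notin\mathcal P\})$.

Its delays dominate those of the $M$-system. This follows from (1) by induction: since $|\mathcal P|\le c-m$, the $c$-th largest departure time is at most the $m$-th largest among non-parents.

For $k>r$, every tile of $B_k(x)$ is regular, and its big customers bring no work to the reduced queue. By Lemma 1, such a tile turns a workload bound $w$ into $\max(w-\varepsilon2^k,b2^k)$. Since $(H-1)\varepsilon\ge b$, downward induction on $k$ shows that the reduced workloads at $y_k$ are at most $b2^k$ for all $r<k\le j$.

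At the start of any tile of $B_k(x)$, $k>r$, the reduced workloads are therefore at most $2b2^k$. Inside the tile they are at most $3b2^k$. Letting $M\to\infty$ and using (5) proves (iii).

At $y$, the reduced workloads are at most $2b2^r$, so the test queue of $B_r(x)$ dominates the reduced queue. Let $p$ be its renovating arrival. Letting $M\to\infty$, we obtain two facts about the stationary queue:

- Every non-parent $n>y$ has left when $p$ arrives.
- Every $n\in(p,y]$ has either left when $p$ arrives or has zero delay.

By (1) and induction, the delays of the queue in (i) are at most the true delays. So the two queues hold the same customers, with the same departure times, when $p$ arrives. They agree from then on, which proves (i).

For (ii), a parent with $e(x,n)<-Z(x)$ left before the window began. Next, measure time from the arrival of $x$. Since $|\mathcal P|<c$, induction using (1) shows that in the queue of (i), each window customer $n$ leaves by time $V_n+\dots+V_y<Z(x)$. Thus only parents can leave after $Z(x)$, and there are at most $c-m$ of them. By (1), changing their departure times within $(Z(x),\infty)$ changes no delay and none of $N_x,W_x^1,\dots,W_x^m$. ∎

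## 4. Expected sizes

The next lemma controls three costs: simulating a window, computing a parent's departure time exactly, and approximating that time.

**Lemma 5.** *Uniformly in $x\ge0$, $z\ge1$ and $\tau\in\mathbb R$,*
$$EZ(x)\le C,\tag{6}$$
$$E\sum_{n\in\mathcal P(x)}(n-x)\,1\{|e(x,n)|\le zZ(x)\}\le Cz,\tag{7}$$
$$E\sum_{n>x}\Big(\frac{\bar V_n}{1+|e(x,n)-\tau|}\Big)^{1+\gamma}\le C.\tag{8}$$

*Proof.* We drop the argument $x$ where possible. A sum of independent indicators with mean $\mu$ is at least $j$ with probability at most $\mu^j$. We use this repeatedly.

For $0\le h<s$, let $\mathcal E_{r,h}$ be the event that every renovating block $B_u$ with $k_0\le u<r$ satisfies $\sum_{k=u+1}^rg_k\ge s-h$. This event depends only on the customers in $(x,y_{r+1}]$. By the minimality of $r(x)$, it contains $\{r(x)=r,\ |\mathcal P|=h\}$. We first prove
$$\sum_{r\ge k_0}q_r^h\,E[Z_r;\mathcal E_{r,h}]\le C.\tag{9}$$

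Fix $n\in(x,y_{r+1}]$ and put $\omega_n=1+A_n+V_n$. On $\mathcal E_{r,h}$, let $u$ be the largest renovating scale below $r$, if there is one. The blocks $B_{u+1},\dots,B_r$ then contain a *witness*: either an irregular tile or a set of $s-h$ big customers.

Fix $u$ and a possible witness. Together, the witness and $n$ meet at most $s+1$ blocks. The other blocks among $B_{u+1},\dots,B_{r-1}$ are independent of them and must all fail to renovate. By Lemma 3, this has probability at most $C4^{-(r-u)}$.

Now sum $E[\omega_n;\text{the witness occurs}]$ over $n$ and over possible witnesses. There are at most $2H2^r$ choices of $n$.

- Irregular tiles contribute at most $C2^r4^{-u}$, by the conditional bound in Lemma 2.
- Sets of big customers not containing $n$ contribute at most $C2^r(\kappa q_u)^{s-h}$.
- Sets containing $n$ contribute at most $C2^rq_u(\kappa q_u)^{s-h-1}$, because $E[\omega_n;\bar V_n>\delta2^u]\le Cq_u$.

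The case with no renovating scale below $r$ contributes at most $C2^r4^{-r}$. Altogether,
$$E[Z_r;\mathcal E_{r,h}]\le C2^r\sum_{u=k_0-1}^{r-1}4^{-(r-u)}\big(q_u^{s-h}+4^{-u}\big).$$
Multiply by $q_r^h\le q_u^h$ and sum over $r$. The result is at most $C\sum_u(2^uq_u^s+2^{-u})$, which is finite by (3). This proves (9).

*Proof of (6).* Independently of $(Z_r,\mathcal E_{r,h})$, the blocks beyond scale $r$ contain at least $h$ big customers with probability at most $(\kappa q_r)^h$. Sum over $r$ and $h$, and apply (9).

*Proof of (7).* Fix $r$ and $h\ge1$, and put $y=y_{r+1}$. For $n>y$, let $L_n$ be the number of customers in $(y,n)$ that are big in their blocks. Put
$$U_n=\#\{n'>n:\bar V_{n'}>\delta2^r,\ n'-n\le\kappa\bar V_{n'}\}.$$
Both $P(L_n\ge j)$ and $P(U_n\ge j)$ are at most $(\kappa q_r)^j$.

Suppose $r(x)=r$ and $n$ is one of exactly $h$ parents. By (5), $n-x\le\kappa\bar V_n1\{\bar V_n>\delta2^r\}$. Also, $L_n\ge j$ and $U_n\ge h-1-j$ for some $0\le j<h$.

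Condition on the input in $(x,y]$. The four objects
$$V_n,\qquad(D_n,U_n),\qquad L_n,\qquad S_n-S_y$$
are independent, and the laws of the first two do not depend on $n$. Given the first two, the condition $|e(x,n)|\le zZ_r$ confines $S_n-S_y$ to an interval of length $2zZ_r$ that does not depend on $n$. Summing over $n$ by (2), the contribution of each $j$ is at most
$$1_{\mathcal E_{r,h}}\cdot\kappa q_r\cdot(\kappa q_r)^j(\kappa q_r)^{h-1-j}\cdot CzZ_r.$$
Now (9) gives (7).

*Proof of (8).* The pair $(D_n,V_n)$ has a fixed law and is independent of $S_n-S_x$. By (2),
$$\sup_t\sum_lE(1+|t-S_l|)^{-1-\gamma}<\infty.$$
So the expectation in (8) is at most $CE\bar V^{1+\gamma}$. ∎

To control the recursion, put $x_0=0$. Let $x_{j+1}$ be the least $n>x_j$ such that
$$\bar V_n>\delta2^{k_0},\qquad n-x_j\le\kappa\bar V_n,$$
and stop if there is none. Let $K^*=\{x_0,x_1,\dots\}$ and $x^*=\max K^*$.

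**Lemma 6.** *If $x\in K^*$, every big customer in a block of $x$ belongs to $K^*$. The size $|K^*|$ is geometric with mean at most $2$, and $E(x^*)^\gamma<\infty$. If each $f_x\ge0$ is a function of $(A_n,V_n)_{n>x}$, then*
$$E\sum_{x\in K^*}f_x\le2\sup_xEf_x.\tag{10}$$

*Proof.* Let $n$ be big in a block of $x$, and let $x_j\ge x$ be the last member of $K^*$ below $n$. By (5), $n$ qualifies as a successor of $x_j$. Hence $x_{j+1}=n$.

The $x_j$ form a terminating renewal sequence with continuation probability at most $\kappa q_{k_0}\le1/2$. A step has length $l$ with probability at most $P(\kappa\bar V\ge l)$. By subadditivity of $t\mapsto t^\gamma$,
$$E(x^*)^\gamma\le2\sum_ll^\gamma P(\kappa\bar V\ge l)<\infty.$$
Finally, $\{x\in K^*\}$ depends only on $V_1,\dots,V_x$. It is therefore independent of $f_x$, which gives (10). ∎

## 5. The algorithm and proof of Theorem 1

### Tables

The algorithm partitions an initial segment of the customers into intervals called *pieces*. For each piece it stores a *table*, which counts the occurrences of each $\underline A$-type and, separately, each $\bar V$-type. A tile's table determines its number of big customers and whether it is regular, heavy, deviant or quiet.

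Given the tables, the two lists of types in each piece are in independent, uniformly random orders. Given the types, the actual values are independent, with laws $F$ or $G$ conditioned on intervals.

Gamma and beta variates with integer parameters can be generated in $O(1)$ expected time. A Binomial$(\ell,p)$ variate can be generated in $O(\log(2+\ell))$ expected time [8, Chs. IX–X]. These give three operations.

- **Generate** a table by successive binomials, taking the types in increasing order. For a $k$-tile the expected cost is $O(k^2)$, since $E\log(2+\max\bar V_n)=O(k)$. By rejection, the same holds conditionally on the tile being quiet.
- **Cut** a piece of length $\ell$ after its $j$-th customer. For each of the two lists, imagine iid uniform keys on the items and select the $j$ smallest. To do this, repeatedly halve the key interval containing the threshold, splitting each count by a Binomial$(\cdot,1/2)$. The expected number of rounds is $O(\log\ell)$.
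- **Expose** a piece by shuffling its types and drawing the actual values. This takes linear time.

Every draw below uses the exact conditional law given the information already obtained. We may therefore regard the algorithm as reading partial information from one iid input sequence. When computing expected cost, we charge each basic sampler its conditional expected cost given its arguments.

### Step 1: find the exceptional tiles in the infinite past

Call the tiles of the blocks $B_k(0)$, $k\ge k_0$, *global*. They are disjoint, and there are $H$ at each scale. Let $u_k=1-F(t_k)^{2^k}$ and $d_k$ be the probabilities of being heavy and deviant. By Lemma 2, we can choose $\lambda_k=C2^{-\alpha k}$ with $1-\mathrm e^{-\lambda_k}\ge u_k+d_k$.

Mark each global $k$-tile independently with probability $1-\mathrm e^{-\lambda_k}$. To do so, draw a Poisson number of marks with mean $H\sum_{k\ge k_0}\lambda_k$. Give each mark a scale with probability proportional to $\lambda_k$, and a uniform tile at that scale.

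For each marked tile, draw $U$ uniformly from $(0,1-\mathrm e^{-\lambda_k})$. Declare the tile heavy if $U\le u_k$, and deviant if $u_k<U\le u_k+d_k$. All other tiles, marked or not, are quiet. This gives the correct joint law.

For a heavy tile, draw the first position with $V>t_k$ from its truncated geometric law, and draw the type at that position. Generate the $\bar V$-counts before it conditionally on $V\le t_k$, and all other counts unconditionally. Keep only the combined table. The expected cost is $O(k^2)$.

The value $d_k$ is needed only when $u_k<U\le u_k+\bar d_k$. For a given tile, this has probability at most $\bar d_k$. In that case, enumerate all $2^{O(k^2)}$ tables of non-heavy tiles with their probabilities. This computes $d_k$ and allows a deviant table to be drawn if required.

The expected cost of Step 1 is at most
$$C+C\sum_k\big(k^2\lambda_k+2^{Ck^2}\bar d_k\big)<\infty.$$
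Let $k^*\ge k_0$ be the least scale from which all global tiles are quiet. Then $P(k^*>k)\le C2^{-\alpha k}$. Generate the table of $(0,H2^{k_0}]$. Tables of quiet global tiles will be generated when first needed.

### Step 2: find the relevant customers

Start with $K=\{0\}$. For each new $x\in K$, let $k(x)$ be the least $k\ge k^*$ with $2^k>x$. By (4), $g_k(x)=0$ for all $k\ge k(x)$.

Generate the global tables up to customer $H2^{k(x)}$. Cut at the endpoints of all tiles of $B_k(x)$, $k_0\le k<k(x)$. If $x>0$, also cut so that $\{x\}$ is a piece. The tables now determine $r_0(x)$. Locate by bisection the at most $s-1$ big customers in blocks of scale greater than $r_0(x)$, and add them to $K$.

By Lemma 6, $K\subset K^*$, so this step terminates. Since $r(x)\ge r_0(x)$, the set $K$ contains all parents of its members.

Put $n^*=H\max(2^{k^*},2x^*)$ and
$$\Lambda=|K^*|+\log n^*+\log\Big(2+\max_{n\le n^*}(A_n+V_n)\Big).$$
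All moments of $\Lambda$ are finite. For the first two terms this follows from Lemma 6 and the tail bound on $k^*$. For the third, the maximum is at most $(n^*)^2\sum_n(A_n+V_n)/n^2$, and the series has finite mean.

Step 2 involves only customers up to $n^*$. It creates $O(\Lambda^2)$ pieces, whose tables have $O(\Lambda)$ entries. Its cost is therefore at most $C\Lambda^C$.

### Step 3: expose the windows

For each $x\in K$, expose $x$ if $x>0$. Then expose $(x,y_{r+1}(x)]$ for $r=r_0(x),r_0(x)+1,\dots$, until $B_r(x)$ is renovating. Values already exposed are reused.

No further cuts are needed, because every endpoint was either cut in Step 2 or is a global tile boundary. We now know $r(x)$, $\mathcal P(x)$ and $Z(x)$. Store the partial sums of the exposed interarrival times.

The cost is at most $C\Lambda^C+C\sum_{x\in K}Z(x)$. This has finite mean by (6) and (10).

### Step 4: reconstruct

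The unexposed customers below $\max K$ form at most $|K|$ intervals, called *gaps*. We need only the sum of the interarrival times in each gap.

Define *level-$j$ cells* by intersecting the intervals that define the $\underline A$-types with the intervals
$$\{u:i2^{-j}<\log(1+u)\le(i+1)2^{-j}\},\qquad i\ge0.$$
A gap's level-$0$ counts are obtained from its table by successive binomials. Each later level is obtained by binomial splitting, and all computed levels are stored. At most $C2^j\Lambda$ cells are occupied at level $j$, so reaching that level in all gaps costs at most $C2^j\Lambda^C$.

A level-$j$ cell containing $A$ has length at most $2^{1-j}(1+A)$. Thus, for $x<n$ in $K$, the counts enclose $S_n-S_x$ in a known interval of width at most
$$2^{1-j}(n-x+S_n-S_x).\tag{11}$$

Process the members $x$ of $K$ in decreasing order. For each parent $n$ of $x$, both $D_n$ and $V_n$ are already known. So we obtain enclosures of $e=e(x,n)$ with the same widths. Write $Z=Z(x)$, and increase $j$ until one of the following occurs.

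1. The enclosure misses $[-Z,Z]$. Then $|e|>Z$ and the sign of $e$ is known.
2. The enclosure meets $[-Z,Z]$ and has width at most $Z$. Then $|e|\le2Z$. Draw all remaining interarrival times in the gaps of $(x,n]$ from their finest current cells, and compute $e$ exactly. Store the exact gap sums for later use.

Lemma 4 now gives $(N_x,W_x^1,\dots,W_x^m)$, and in particular $D_x$, at cost $O(Z(x))$. **Output the result for $x=0$.** It equals the stationary value determined by the input sequence, so it is an exact sample.

It remains to bound the cost of this step. The window simulations have finite total expected cost by (6) and (10). An exact evaluation costs $O(n-x)$ and occurs only if $|e|\le2Z$. These evaluations have finite total expected cost by (7) and (10).

Refinement stops at the latest when the width is at most $\max(Z,|e|/2)$. This threshold is at least $(1+|e|)/3$, since $Z\ge1$. By (5) and Lemma 4(iii),
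$$n-x+S_n-S_x=n-x+D_n+V_n-e\le C\bar V_n+|e|.$$
Hence, by (11), the final level satisfies
$$2^j\le C\Big(1+\frac{\bar V_n}{1+|e|}\Big).\tag{12}$$
Put
$$\Xi=\sum_{x\in K^*}\sum_{n>x}\Big(\frac{\bar V_n}{1+|e(x,n)|}\Big)^{1+\gamma}.$$
By (8) and (10), $E\Xi<\infty$. There are at most $s\Lambda$ pairs $(x,n)$ to treat, so all refinements together cost at most $C\Lambda^C(1+\Xi^{1/(1+\gamma)})$. This has finite mean by Hölder's inequality. The total expected cost is therefore finite.

### The remaining assertions

*Nearby arrival laws.* The program's constants rely on $G$ only through the inequality $E\underline A>a$ and the lower-tail bound for $\sum\underline A_j$ in Lemma 2. Since $0\le\underline A\le J$, both hold uniformly in a small total-variation neighbourhood of $G$, the latter by Hoeffding's inequality. Choose the constants for that neighbourhood.

*Part (a).* If $m=c$, there are no parents, and Lemma 4(i) gives the entire state.

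For Poisson arrivals, take $\underline A=A$. Sections 2–4 remain valid. In each table, replace the $\underline A$-counts by the exact sum of the interarrival times. This sum is generated by a gamma variate, cut by a beta variate, and exposed using normalised exponentials.

In Step 1, with $\ell=2^k$, enumerate the $\bar V$-tables together with the indicator of $\{\sum A_n<a\ell\}$. This event has probability $P(\Pi\ge\ell)$, where $\Pi$ is Poisson with mean $a\ell/EA$. The probability is computable in $O(\ell)$ operations. Given the event, draw $\Pi$ conditioned on $\Pi\ge\ell$ by sequential inversion, and take the $\ell$-th smallest of $\Pi$ uniform points on $(0,a\ell)$. Given its complement, use rejection. These costs fit within the bound $2^{Ck^2}$.

All the values $e(x,n)$ in Step 4 are now exact without refinement, and Lemma 4(i) gives the entire state.

*Part (b).* The only unknown coordinates are values $e=e(0,n)>Z(0)\ge1$ for parents $n$. Refine until the width of the enclosure is at most $\eta$ times its lower endpoint. A width of $\eta e/2$ suffices, so the bound (12) grows by a factor $O(1/\eta)$.

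*Part (c).* By Palm inversion, the time-stationary state is obtained by admitting customer $0$ and letting an independent time $\tau$ pass without arrivals, where $\tau$ has the equilibrium law of $G$. This settles the cases in (a).

In general, draw $V_0$ and $\tau$. At $x=0$, use the threshold $Z(0)+V_0\le(1+V_0)Z(0)$ in Step 4. As in Lemma 4(ii), this determines the $m$ smallest workloads after customer $0$ is admitted, and hence at time $\tau$. The expected cost remains finite by (7), with $z=2(1+V_0)$.

The number in system also requires the sign of $e(0,n)-\tau$ for each parent $n$. Apply Step 4 to this difference with threshold $1$. Since $\tau\ge0$, (12) holds with $e-\tau$ in place of $e$. Exact evaluation occurs only if $|e-\tau|\le2$, and then $n\le3\kappa\bar V_n/(1+|e-\tau|)$. Both costs have finite mean by (8) and Hölder's inequality. ∎

## 6. Proof of Theorem 2

The following lemma is of a known type [10, 11]. We include a proof of the form we need.

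**Lemma 7.** *Let $i,\rho,s$ be as in Theorem 2, and let $F,G$ be any laws with load $\rho$. If* (M$_s$) *fails, then $EW^i=\infty$.*

*Proof.* Fix $a'>EA$. Let $\mathcal B_L$ be the event that at least $s$ customers $n>L$ have $V_n>2a'n$. Split these indices into residue classes modulo $s$. In each class, the probabilities sum to at least $\psi(2a'(L+s))/(2a's)$. Hence
$$P(\mathcal B_L)\ge\psi(2a'(L+s))^s/C,\qquad\text{so}\qquad\sum_LP(\mathcal B_L)=\infty.$$
With probability tending to one, independently of $\mathcal B_L$, we have $S_n\le a'n$ for all $n\ge L$. On both events, $s$ customers older than $L$ leave after time $a'L$.

If $i>\rho$, then $s=c-i+1$. So (1) gives $W_0^i>a'L$, and summing over $L$ proves the claim.

Otherwise $k:=c-s=\lfloor\rho\rfloor<\rho$. Choose $a'>EA$ and $\epsilon\in(0,a')$ with $k(a'+\epsilon)<EV$. Suppose both events above hold and $D_0\le\epsilon L$. Customers $1,\dots,L$ then all start service in $[-a'L,\epsilon L]$, no earlier than the $s$ long jobs. Up to time $\epsilon L$ they have at most $k$ servers, and all but at most $k$ of them finish. Therefore
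$$\sum_{n=1}^LV_n-k\max_{1\le n\le L}V_n\le k(a'+\epsilon)L.$$
This event is independent of $\mathcal B_L$ and of the arrivals, and its probability tends to zero. Thus $P(D_0>\epsilon L)\ge P(\mathcal B_L)/2$ for large $L$. It follows that $EW^i\ge ED_0=\infty$. ∎

We now construct perturbations of $G$ that a cheap program rarely notices, but that change the stationary law much more.

**The arrival law.** Put $\mu=EV/\rho$. Let $G$ be the law of
$$\mu+\zeta\sum_{j\ge1}\xi_j3^{-j^2},$$
where the $\xi_j$ are independent fair signs. Choose $\zeta\in(0,\mu)$ so small that $EV/(\mu-\zeta)<c$. If $\rho$ is not an integer, also require $EV/(\mu+\zeta)>\lfloor\rho\rfloor$.

Put $\mu_+=\mu+\zeta$. Let $\widetilde W$ be the stationary workload vector with constant interarrival time $\mu_+$. By Lemma 7, $E\widetilde W^i=\infty$. Taking $\widetilde W$ independent of the $V_j$, define
$$\pi_n=P(\widetilde W^i>n\mu_++V_1+\dots+V_n).$$
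By Wald's identity, the expected number of partial sums $n\mu_++V_1+\dots+V_n$, $n\ge1$, below a level $w$ is at least $w/(\mu_++EV)-1$. Hence
$$\sum_n\pi_n=\infty.\tag{13}$$

Let $\Gamma$ consist of $0$ and all numbers $z-u_1-\dots-u_l$, where $z\in\mathbb Z$, $l\ge1$ and $u_j\in\operatorname{supp}G$. For every $d$, the $l$-fold sumset of $\operatorname{supp}G$ is covered by $(l+1)^d$ intervals of length $Cl3^{-(d+1)^2}$. So $\Gamma$ is a Borel set of Lebesgue measure zero.

In the $M$-system, iterating (1) shows that a positive $W_0^i$ has the form
$$W_0^i=V_{n_1}+\dots+V_{n_l}-S_{n_l},\qquad 1\le n_1<\dots<n_l\le M.\tag{14}$$
Under $G$ this lies in $\Gamma$. By convergence in total variation, $P_G(W^i\in\Gamma)=1$.

**The perturbations.** Fixing the first $d$ signs splits $\operatorname{supp}G$ among $2^d$ disjoint closed intervals in $[\mu-\zeta,\mu_+]$, each of mass $\eta=2^{-d}$. For each such interval $I$, let $G_I$ be obtained by spreading that mass uniformly over $I$. Its total-variation distance from $G$ is $\eta$. We claim that
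$$P_{G_I}(W^i\notin\Gamma)\ge\sum_{n\ge1}\eta(1-\eta)^{n-1}\pi_n.\tag{15}$$

Work first with the $M$-systems for $G_I$ and for constant interarrival time $\mu_+$, using the same service times. By monotonicity, $W_n\ge\widetilde W_n$. For $n<M$, consider the two independent events
$$\{n\text{ is the first index with }A_n\in I\},\qquad\{\widetilde W_n^i>n\mu_++V_1+\dots+V_n\}.$$
On their intersection, $W_0^i\ge W_n^i-S_n>V_1+\dots+V_n$. This forces $n_l>n$ in (14).

Given $A_n\in I$, the variable $A_n$ has a density. So each of the countably many variables $z-S_{n'}$, with $z\in\mathbb Z$ and $n'>n$, almost surely avoids $\Gamma$. Hence $W_0^i\notin\Gamma$ almost surely on the intersection. These intersections are disjoint as $n$ varies. Summing and letting $M\to\infty$ proves (15).

**Counting calls.** Take a program as in the theorem, and let $Q$ be its number of calls to $G$ when run on $(F,G)$. For large $d$, the program is exact for every $G_I$.

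Say that a call *touches* $I$ if its evaluation point, an endpoint of its conditioning interval, or its returned sample lies in $I$. Each call touches at most three of the $2^d$ intervals.

The distribution functions of $G$ and $G_I$ agree outside $I$. For a conditioning interval with endpoints outside $I$, the two conditional laws agree outside $I$ and give $I$ the same mass. So the runs under $G$ and $G_I$ can be coupled to agree until the run under $G$ touches $I$. The output under $G$ lies in $\Gamma$ almost surely. Therefore
$$P_{G_I}(W^i\notin\Gamma)\le P_G(\text{some call touches }I).$$
Summing over the $1/\eta$ intervals and using (15) gives
$$3\,EQ\ge\sum_{n\ge1}(1-\eta)^{n-1}\pi_n.$$
Let $d\to\infty$. By (13) and monotone convergence, $EQ=\infty$. ∎

## References

1. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
2. A. S. Biswas, R. Rubinfeld and A. Yodpinyanee, Local access to huge random objects through partial sampling, arXiv:1711.10692.
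3. J. Blanchet, J. Dong and Y. Pei, Perfect sampling of GI/GI/c queues, arXiv:1508.02262.
4. J. Blanchet, Y. Pei and K. Sigman, Exact sampling for some multi-dimensional queueing models with renewal input, arXiv:1512.07284.
5. J. Blanchet and A. Wallwater, Exact sampling of stationary and time-reversed queues, *ACM TOMACS* 25 (2015); arXiv:1403.8117.
6. A. A. Borovkov and S. G. Foss, Stochastically recursive sequences and their generalizations, *Siberian Adv. Math.* 2 (1992).
7. S. B. Connor and W. S. Kendall, Perfect simulation of M/G/c queues, *Adv. Appl. Probab.* 47 (2015), 1039–1063.
8. L. Devroye, *Non-Uniform Random Variate Generation*, Springer, 1986.
9. P. A. Ferrari, R. Fernández and N. L. Garcia, Perfect simulation for interacting point processes, loss networks and Ising models, *Stochastic Process. Appl.* 102 (2002).
10. S. Foss and D. Korshunov, On large delays in multi-server queues with heavy tails, *Math. Oper. Res.* 37 (2012).
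11. A. Scheller-Wolf and R. Vesilo, Sink or swim together: necessary and sufficient conditions for finite moments of workload components in FIFO multiserver queues, *Queueing Systems* 67 (2011).
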